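# Inverse Moment Cancellation for Long-Ranged Electrostatics

Claude

*Autonomous unpublished manuscript*

## Abstract

Cutoff-based pair potentials give electrostatics at linear cost and are usually designed by cancelling multipole moments. We show that the equilibrium error in a screening system is instead controlled by moments of the *inverse* of the pair interaction. From the Jost function of a Schrödinger operator we construct a smooth, state-independent potential of range $R$ for which all these moments vanish. For the weakly coupled three-dimensional lattice electrolyte we prove that it reproduces the Ewald charge correlations, and the free energy after an explicit volume correction, with error $O(R^{-7})$ in the thermodynamic limit. We also prove that no pair potential of range $R$ reaches a higher order for the correlations uniformly over the states. In the same model the $q$-potential is at best of order $R^{-2}$, however many moments it cancels, and the Wolf and undamped zero-multipole schemes are at best of order $R^{-5}$. For continuum electrolytes we derive the free-energy error under an explicit screening condition.

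## 1 Introduction

Ewald summation [1] is the usual reference for electrostatics in periodic simulations, but its reciprocal part couples all particles. Finite-ranged alternatives include the reaction field [2], the charge-neutralizing method of Wolf et al. [3], and Fukuda's zero-multipole method [4]. Stenqvist, Aspelin and Lund [5] introduced the $q$-potential, which uses image charges to cancel any number $P$ of moments without a damping parameter. It agreed well with Ewald simulations of water and salt solutions, although the agreement did not improve steadily with $P$.

Later work has refined the cutoff function [6], related the Wolf correction to the Ewald truncation error [7], and optimized the Ewald splitting with prolate spheroidal functions [8]. These analyses mainly concern the energy or forces of a given configuration. For ensemble averages, the closest work is local molecular field theory. There the Stillinger–Lovett conditions [9] give analytical corrections of inverse third order in the truncation length [10]. We are not aware of a proved, volume-independent convergence order for equilibrium averages with any of these schemes, nor of a result on the best possible order.

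Here we determine that order in an interacting electrolyte and give a potential that attains it. The expansion in the inverse range follows the spirit of Lebowitz, Stell and Baer [11]. The construction combines a factorization reminiscent of Baxter's [12] with classical scattering theory [13, 14]. Section 2 identifies the relevant moments and cancels them. Section 3 defines the lattice electrolyte, and Section 4 proves the main theorem. The work is analytical, and no simulations are reported.

## 2 Theory

We use units with $e^2/4\pi\varepsilon_0\varepsilon_r=1$ and set $\beta=1/k_BT$. The letters $C$ and $c$ denote positive constants that may change from line to line. Charges $z_i$ and $z_j$ interact through $z_iz_ju(r)$, where

$$u(r)=\frac{\mathcal S(q)}{r},\qquad q=\frac rR,\qquad \mathcal S(0)=1,\qquad \mathcal S(q)=0\ \text{ for } q>1. \tag{1}$$

Table 1 lists the schemes that we compare.

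| Scheme | $\mathcal S(q)$ | Error (Theorem 2) |
|---|---|---|
| $q$-potential, $2\le P\le\infty$ [5] | $\prod_{n=1}^P(1-q^n)$ | $\ge cR^{-2}$ |
| Wolf, fixed $\eta\ge0$ [3] | $\operatorname{erfc}(\eta q)-q\operatorname{erfc}\eta$ | $\ge cR^{-5}$ |
| Ewald real-space part, fixed $\eta$ [1] | $\operatorname{erfc}(\eta q)$ | $\ge cR^{-5}$ |
| Undamped zero-multipole, order $l$ [4] | $-\mathcal S'\propto(1-q^2)^l$ | $\ge cR^{-5}$ |
| Prolate near-field part, fixed bandwidth [8] | $-\mathcal S'\propto\psi_0(q)$ | $\ge cR^{-5}$ |
| Jost potential (this work) | Eq. 12 | $\le CR^{-7}$ |

*Table 1. Short-ranged functions and their errors when no reciprocal sum is used.*

For continuous $\mathcal S$, the Fourier transform of $u$ is

$$\frac{4\pi}{k^2}\,[1-f(kR)],\qquad f(\xi)=-\int_0^1\mathcal S'(q)\cos(\xi q)\,dq. \tag{2}$$

Consider a neutral periodic system of volume $V=L^3$ with charge modes $\rho_k=\sum_iz_ie^{-ik\cdot r_i}$. We write $\int_k$ for $V^{-1}\sum_{k\ne0}$, and we always take $L\to\infty$ before $R\to\infty$. The pair sum plus the self energy $\mathcal S'(0)\sum_iz_i^2/2R$ equals

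$$H_{\rm Ewald}-\frac12\int_k\frac{4\pi f(kR)}{k^2}|\rho_k|^2. \tag{3}$$

This is the usual Ewald identity with a general splitting function. We use this self energy throughout. For the $q$-potential it is half the value in Ref. 5, which makes no difference to the structure at fixed composition.

### 2.1 Inverse moment cancellation

Truncation changes the inverse kernel from $a_0=k^2/4\pi$ to $a_1=a_0/(1-f)$. The difference is

$$\mu(k)=a_1-a_0=\frac{m(kR)}{4\pi R^2},\qquad m(\xi)=\frac{\xi^2f(\xi)}{1-f(\xi)}. \tag{4}$$

We join the two systems by $a_t=a_0+t\mu$, $0\le t\le1$, with energy $H_{\rm Ewald}+\frac12\int_k(a_t^{-1}-a_0^{-1})|\rho_k|^2$. All other interactions are kept fixed.

Let $s_t(k)=\beta\langle|\rho_k|^2\rangle_t/V$. Let $\kappa_t(k,k')$ be $V^{-1}$ times the joint cumulant of $\rho_k,\rho_{-k},\rho_{k'},\rho_{-k'}$. Define $G_t$ and $T_t$ by

$$s_t=a_t-a_t^2G_t,\qquad \beta^2\kappa_t(k,k')=a_t(k)^2a_t(k')^2\,T_t(k,k'). \tag{5}$$

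By translation invariance,

$$\operatorname{Cov}(|\rho_k|^2,|\rho_{k'}|^2)=V\kappa_t+(Vs_t/\beta)^2(\delta_{k,k'}+\delta_{k,-k'}).$$

Differentiating the Gibbs averages in $t$ therefore gives

$$\partial_ts_t=\mu(1-a_tG_t)^2+\frac{a_t^2}2\int_{k'}\mu(k')T_t(k,k'),\qquad \partial_tG_t=-\mu G_t^2-\frac12\int_{k'}\mu(k')T_t(k,k'). \tag{6}$$

The free energy satisfies $\partial_t(\beta F/V)=-\frac12\int_k\mu s_t/a_t^2$. Thus $\Delta F=F_{\rm truncated}-F_{\rm Ewald}$ is given by

$$\frac{\beta\Delta F}V=\frac12\int_k\ln\frac{a_0}{a_1}+\frac12\int_0^1dt\int_k\mu G_t. \tag{7}$$

Equations 6 and 7 are exact, and they hold for any linear path of positive inverse kernels.

We say that a fluid satisfies the *screening condition* if, uniformly in $t$, the wave vectors, and large $R$ and $L$,

$$|G_t|+|T_t|\le C,\qquad |G_0(k)-g_0-g_2k^2|\le Ck^4+o(1)\quad(L\to\infty). \tag{8}$$

The bound on $G_0$ contains the Stillinger–Lovett conditions, and the bound on $T_t$ is their four-point counterpart. In Debye–Hückel theory $T_t=0$ and $G_t=(a_t+\kappa_D^2/4\pi)^{-1}$, so Eq. 8 holds with $g_0=4\pi/\kappa_D^2$.

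**Proposition 1.** *Suppose that $1-f\ge c\min(1,\xi^2)$, that $f=O(\xi^{-8})$, and that Eq. 8 holds. Then*

$$\frac{\beta\Delta F}V=\frac I{R^3}+\frac{g_0M_0}{16\pi^3R^5}+\frac1{R^7}\left(\frac{g_2M_2}{16\pi^3}-\frac{g_0^2M_*}{128\pi^4}\right)+O(R^{-8}), \tag{9}$$

*where*

$$I=\frac1{4\pi^2}\int_0^\infty\xi^2\ln(1-f)\,d\xi,\qquad M_n=\int_0^\infty\xi^{n+2}m\,d\xi,\qquad M_*=\int_0^\infty\xi^2m^2\,d\xi.$$

*Proof.* The first term of Eq. 7 tends to $I/R^3$. Scaling gives $\sup|\mu|=O(R^{-2})$, $\int_k|\mu|=O(R^{-5})$ and $\int_k\mu^2=O(R^{-7})$. Integrating Eq. 6 then yields

$$G_t=G_0-t\mu G_0^2+O(R^{-5}+R^{-2}|\mu|).$$

The second term of Eq. 7 is therefore $\frac12\int_k\mu G_0-\frac14\int_k\mu^2G_0^2+O(R^{-9})$. Insert the expansion of $G_0$. The remainders are bounded by $C\int_k|\mu|\min(k^2,k^4)=O(R^{-8})$ and $C\int_k\mu^2k^2=O(R^{-9})$. Rescaling the remaining integrals gives Eq. 9. ∎

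The coefficient $I$ depends only on $\mathcal S$. It is the free-energy analogue of the corrections in Ref. 10 and can be subtracted exactly. The first state-dependent error is proportional to

$$M_0=\int_0^\infty\xi^4f\,d\xi+\int_0^\infty\frac{\xi^4f^2}{1-f}\,d\xi.$$

The last integral is positive and nonlinear in the potential, whereas multipole cancellation imposes linear conditions. We therefore look for a finite-ranged potential that cancels the moments of $m$ itself.

### 2.2 Derivation of the Jost potential

Fix a smooth function $0\le\chi\le1$ with $\chi=1$ on $[0,\frac18]$ and $\chi=0$ on $[\frac12,\infty)$. Between these intervals one may take

$$\chi(p)=\left[1+\exp\left(\frac1{1/2-p}-\frac1{p-1/8}\right)\right]^{-1}.$$

Put $Y(p)=\int_0^p\chi$ and $Q=\chi'/Y$. Then $Q$ is smooth and supported in $[\frac18,\frac12]$, and $Y''=QY$.

Let $\psi(p,\xi)$ be the Jost solution of $-\psi''+Q\psi=\xi^2\psi$, which equals $e^{i\xi p}$ for $p\ge\frac12$. Marchenko's representation [13, Ch. 3] states that

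$$\psi(p,\xi)=e^{i\xi p}+\int_p^\infty K(p,p')e^{i\xi p'}dp',\qquad K(p,p')=A\!\left(\tfrac{p+p'}2,\tfrac{p'-p}2\right), \tag{10}$$

where $A$ is the unique solution of the Volterra equation

$$A(\alpha,\gamma)=\frac12\int_\alpha^\infty Q+\int_\alpha^\infty d\alpha'\int_0^\gamma d\gamma'\,Q(\alpha'-\gamma')A(\alpha',\gamma'). \tag{11}$$

Differentiating Eq. 11 shows that $A$ is smooth, and uniqueness shows that it vanishes for $\alpha\ge\frac12$. Hence $K(p):=K(0,p)$ is real, smooth on $[0,\infty)$, and zero for $p\ge1$. We define the *Jost potential* by

$$\mathcal S(q)=1+2\int_0^q\left[K(p)+\int_0^1K(p')K(p'+p)\,dp'\right]dp. \tag{12}$$

**Theorem 1.** *The function in Eq. 12 is smooth on $[0,\infty)$ and vanishes for $q\ge1$. It satisfies $1-f\ge c\min(1,\xi^2)$. Both $f$ and $m$ are even Schwartz functions, and*

$$\int_0^\infty\xi^{2n}m(\xi)\,d\xi=0\qquad\text{for every }n=0,1,2,\dots \tag{13}$$

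*Proof.* The Jost function is $E(\xi)=\psi(0,\xi)=1+\int_0^1K(p)e^{i\xi p}dp$. For real $\xi$, expanding its squared modulus and using Eq. 12 gives

$$|E(\xi)|^2=1+\int_0^1\mathcal S'(q)\cos(\xi q)\,dq=1-f(\xi). \tag{14}$$

At $\xi=0$ we have $\psi=Y/Y(\frac12)$, so $E(0)=0$ and hence $\mathcal S(1)=0$. Since $\mathcal S'$ is smooth and vanishes for $q\ge1$, the first assertion follows.

Next we locate the zeros of $E$. For real $\xi$, constancy of the Wronskian gives

$$\operatorname{Im}\big[\overline{E(\xi)}\,\psi'(0,\xi)\big]=\xi. \tag{15}$$

Thus the origin is the only real zero, and it is simple. A zero with $\operatorname{Im}\xi>0$ would give a decaying solution with $\psi(0)=0$. Integration by parts would then give

$$\xi^2\int_0^\infty|\psi|^2=\int_0^\infty\big(|\psi'|^2+Q|\psi|^2\big)=\int_0^\infty Y^2\,|(\psi/Y)'|^2\ge0,$$

which is impossible for such $\xi$. Also, $E\to1$ at infinity in the closed upper half-plane. It follows that $\xi/E$ is analytic there and grows at most linearly, and that $|E|^2\ge c\min(1,\xi^2)$ on the real line.

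Now integrate the identity $[e^{i\xi p}(\psi'-i\xi\psi)]'=e^{i\xi p}Q\psi$ over $p>0$ and use Eq. 10. This gives

$$\psi'(0,\xi)-i\xi E(\xi)=-\hat B(\xi),\qquad \hat B(\xi)=\int_0^\infty B(p')e^{i\xi p'}dp',$$

with

$$B(p')=\tfrac12Q(p'/2)+\int_0^{p'/2}Q(p)K(p,p'-p)\,dp.$$

The function $B$ is smooth and supported in $[\frac14,1]$. So $\hat B$ and its derivatives decay faster than any power in the closed upper half-plane. By Eqs. 14 and 15,

$$m(\xi)=\xi^2\big(|E|^{-2}-1\big)=-\operatorname{Im}\frac{\xi\hat B(\xi)}{E(\xi)}. \tag{16}$$

All derivatives of $E$ are bounded on the real line, so $m$ is a Schwartz function. The same holds for $f$, which is entire and equals $|E|^2m/\xi^2$. Closing the contour upwards gives $\int_{\mathbb R}\xi^{2n+1}\hat B/E\,d\xi=0$. Since $m$ is even, the imaginary part of this identity is Eq. 13. ∎

The mechanism is the known locality of the Weyl function $\psi'(0,\xi)/E(\xi)$, whose high-energy expansion sees $Q$ only near the origin [14]. The condition $E(0)=0$, a zero-energy resonance, makes the range of the pair potential finite.

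### 2.3 Using the potential

The profile $\chi$ is fixed once and contains no property of the system. Equations 11 and 12 can therefore be tabulated once, and only $R$ remains to be chosen. All derivatives of the potential vanish at the cutoff, and its Fourier transform is positive.

Since $M_0=M_2=0$, a fluid satisfying Eq. 8 has

$$\frac{\beta\Delta F}V=\frac I{R^3}-\frac{g_0^2M_*}{128\pi^4R^7}+O(R^{-8}). \tag{17}$$

The first term is removed by adding $-k_BT\,IV/R^3$ to the energy, in the same way as a dispersion tail correction.

## 3 Methods

### 3.1 Lattice electrolyte

To obtain a result that assumes no screening, we use the lattice Coulomb gas. Each site $x$ of a periodic cubic lattice, of unit spacing and odd side $L$, carries a charge $z_x\in\mathbb Z$, with $\sum_xz_x=0$. The charges interact through the Ewald sum of $1/|x|$ and have a core energy $\tau z_x^2/2$. The energy is $\frac12\int_kw_0|\rho_k|^2$, with $k$ in the zone $[-\pi,\pi]^3$ and

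$$w_0(k)=\tau+\sum_{n\in\mathbb Z^3}\frac{4\pi e^{-|k+2\pi n|^2/4}}{|k+2\pi n|^2}+\sum_{x\ne0}\frac{\operatorname{erfc}|x|}{|x|}e^{-ik\cdot x}-\frac2{\sqrt\pi}=\frac{4\pi}{k^2}+b(k).$$

The function $b$ is even and smooth on the closed zone. Fix $\tau_1<\tau_2$, with $\tau_1$ large enough that $b\ge1$. The *states* are the pairs $(\beta,\tau)$ with $0<\beta\le\beta_0$ and $\tau_1\le\tau\le\tau_2$, where $\beta_0$ is the constant in Lemma 1 below.

A potential of range $R$ is any real even function $u$ on $\mathbb Z^3$ that vanishes for $|x|>R$ and is the same for all states. It replaces $w_0$ by $w=\tau+\sum_xu(x)e^{-ik\cdot x}$. For potentials of the form in Eq. 1, the self energy corresponds to $u(0)=\mathcal S'(0)/R$. When $f=O(\xi^{-2})$, folding the Fourier integral into the zone gives

$$D:=w_0-w=\sum_{n\in\mathbb Z^3}\frac{4\pi f(R|k+2\pi n|)}{|k+2\pi n|^2}. \tag{18}$$

We measure the error in the charge correlations at finite separations by

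$$\mathcal E(u)=\limsup_{L\to\infty}\ \sup_{\rm states}\ \sup_x\ \frac{\beta\,|\langle z_0z_x\rangle_u-\langle z_0z_x\rangle_{\rm Ewald}|}{1+|x|^2}. \tag{19}$$

Here $|x|$ is the minimum-image distance, and a divergent partition function counts as an infinite error.

We write $j_0=1/w_0$, $j_1=1/w$, $\delta=j_1-j_0$ and $\lambda(k)=2\sum_i(1-\cos k_i)$. The function $j_0$ is smooth and periodic, so its Fourier coefficients decay faster than any power.

### 3.2 Cumulant bounds

Let $u$ be the Jost potential and let $R$ be large. The terms with $n\ne0$ in Eq. 18 sum to a function $b_R$. Together with its derivatives, it is $O(R^{-N})$ on the zone for every $N$. We have

$$j_0=\frac{a_0}{1+ba_0},\qquad j_1=\frac{a_1}{1+(b-b_R)a_1},\qquad \delta=\frac{\mu+b_Ra_0a_1}{(1+ba_0)\,[1+(b-b_R)a_1]}.$$

Theorem 1 gives $ck^2\le a_1\le C(k^2+R^{-2})$. Hence the path $j_t=j_0+t\delta$ satisfies

$$c\lambda\le j_t\le C(k^2+R^{-2}),\qquad \delta=\mu\,[1+O(k^2+R^{-2})]+O(R^{-N}). \tag{20}$$

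Since $M_0=0$ and $m$ decays rapidly,

$$\int_k\mu=O(R^{-N}),\qquad \int_k\delta=O(R^{-7}),\qquad \int_k|\delta|(k^2+R^{-2})=O(R^{-7}). \tag{21}$$

The formula for $\delta$ also gives $|\partial^\alpha\delta|\le CR^{|\alpha|-2}(1+|k|R)^{-4}$ for $|\alpha|\le4$. As $\delta$ is smooth and periodic, integration by parts bounds its Fourier coefficients by $CR^{-5}(1+|x|/R)^{-4}$. Thus

$$\sum_x|\delta(x)|\le CR^{-2}. \tag{22}$$

From now on, $G_t$ and $T_t$ are defined by Eq. 5 with $(a_t,\mu)$ replaced by $(j_t,\delta)$. Equations 6 and 7 hold with the same replacement.

**Lemma 1.** *There is a $\beta_0>0$ such that, for all states, all $t\in[0,1]$, and all large $R$ and $L$,*

$$|G_t(k)-G^\circ|\le C(k^2+R^{-2}),\qquad |T_t(k,k')-T^\circ(k)|\le C(k'^2+R^{-2}).$$

*Here $G^\circ$ and $T^\circ(k)$ depend only on the untruncated system and are bounded by $C$.*

The proof is in Appendix A. Debye screening of the untruncated gas is classical [15]. The lemma supplies the uniformity along the path to the truncated system.

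## 4 Results

**Theorem 2.** *For the lattice electrolyte and all sufficiently large $R$, the following hold.*

*(a) The Jost potential satisfies $\mathcal E\le CR^{-7}$. Uniformly over the states, it also satisfies*

$$\limsup_{L\to\infty}\left|\frac{\beta\Delta F}V-\frac I{R^3}\right|\le CR^{-7}.$$

*(b) Every potential of range $R$ satisfies $\mathcal E\ge cR^{-7}$, with $c$ independent of the potential.*

*(c) If a fixed bounded $\mathcal S$ has the expansion $1+\sigma_1q+\sigma_3q^3+\sigma_5q^5+O(q^6)$ with $\sigma_5\le0$, then $\mathcal E\ge cR^{-5}$.*

*(d) For each $2\le P\le\infty$, the $q$-potential satisfies $\mathcal E\ge cR^{-2}$.*

In (c) and (d) the constants and the threshold for $R$ may depend on $\mathcal S$. Part (b) assumes neither smoothness nor spherical symmetry.

### 4.1 The Jost potential

We have $\beta\langle z_0z_x\rangle_t=\int_ks_t(k)\cos(k\cdot x)$. Consider the two terms of $\partial_ts_t$ in Eq. 6. By Lemma 1 and Eq. 20, the first equals $\delta\,[1+O(k^2+R^{-2})]$. Using $|1-\cos(k\cdot x)|\le k^2|x|^2/2$ and Eq. 21, its contribution is $O((1+|x|^2)R^{-7})$. For the second term, Lemma 1 and Eq. 21 give

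$$\int_{k'}\delta(k')T_t(k,k')=T^\circ(k)\int_{k'}\delta+O(R^{-7})=O(R^{-7}).$$

Integration over $t$ proves $\mathcal E\le CR^{-7}$.

For the free energy we use Eq. 7. Its last term is $\frac12G^\circ\int_k\delta+O(R^{-7})=O(R^{-7})$. In its first term,

$$\ln\frac{j_0}{j_1}=\ln(1-f)+\ln\left(1+\frac{b\mu-b_Ra_1}{1+ba_0}\right).$$

The first logarithm contributes $I/R^3+O(R^{-N})$. The second equals $b(0)\mu+O(|\mu|(k^2+R^{-2}))+O(R^{-N})$, so its integral is $O(R^{-7})$. This proves (a).

### 4.2 Arbitrary finite-ranged potentials

We may assume that $\mathcal E$ is finite. Then $w>0$ at every nonzero wave vector of every large box, and so $w\ge0$ throughout the zone.

At fixed $L$, the sums over $\sqrt\beta\,z$ become Gaussian integrals as $\beta\to0$. The error in $\beta\langle z_0z_x\rangle$ therefore tends to $\int_k\delta(k)\cos(k\cdot x)$. If $\mathcal E_L$ denotes the expression under the limit in Eq. 19, it follows that

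$$\left|\int_k\delta(k)\cos(k\cdot x)\right|\le\mathcal E_L\,(1+|x|^2). \tag{23}$$

We first show that a finite range forces $\delta$ to be large somewhere. Take $\tau=\tau_2$. The function $\Pi_0=\lambda w_0$ lies between two positive constants $\Pi_-$ and $\Pi_+$. The function $\Pi=\lambda w$ is a nonnegative trigonometric polynomial of degree at most $R+1$ in each variable, and $\Pi(0)=0$. Bernstein's inequality gives

$$|\nabla\Pi|\le\sqrt3\,(R+1)\max\Pi.$$

If $\max\Pi\le2\Pi_+$, then $\Pi\le\Pi_-/2$ on a ball of radius $c/R$ about the origin. Otherwise $\Pi\ge3\Pi_+/2$ on such a ball about a maximum point. In either case, on that ball,

$$|\delta|=\lambda\left|\frac1\Pi-\frac1{\Pi_0}\right|\ge c\lambda,\qquad \delta^2w=\frac{\lambda(\Pi-\Pi_0)^2}{\Pi_0^2\,\Pi}\ge c\lambda.$$

Since $\lambda\ge ck^2$, summing over the ball gives, for large $L$,

$$\int_k\delta^2\ge cR^{-7},\qquad \int_k\delta^2w\ge cR^{-5}. \tag{24}$$

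We now compare two states. Let superscripts refer to $\tau_1$ and $\tau_2$, and put $d=\tau_2-\tau_1$. Both $j_0$ and $j_1$ satisfy $j^{(1)}-j^{(2)}=d\,j^{(1)}j^{(2)}$. Subtracting these two identities gives

$$d\,\delta^{(1)}\delta^{(2)}=\big(1-d\,j_0^{(2)}\big)\,\delta^{(1)}-\big(1+d\,j_0^{(1)}\big)\,\delta^{(2)}. \tag{25}$$

We have $\delta=Dj_0j_1$, where $D$ does not depend on $\tau$ and both $j_0$ and $j_1$ decrease with $\tau$. Hence $\delta^{(1)}\delta^{(2)}\ge(\delta^{(2)})^2$, and by Eq. 24 the integral of the left side of Eq. 25 is at least $cR^{-7}$.

The coefficients on the right side have rapidly decaying Fourier coefficients. By Parseval's identity and Eq. 23, the integral of that side is at most $C\mathcal E_L$. This proves (b).

### 4.3 Existing schemes

For (c), use the identity $\delta=Dj_0^2+\delta^2w$ at $\tau=\tau_2$. Let $\phi(x)$ be the Fourier coefficients of $j_0^2$. Since $j_0^2=k^4/16\pi^2+O(k^6)$,

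$$\sum_x\phi=\sum_x|x|^2\phi=0,\qquad \sum_x|x|^4\phi=\frac{15}{2\pi^2}.$$

The Fourier coefficients of $D$ are, uniformly in $x$,

$$\frac{1-\mathcal S(|x|/R)}{|x|}=-\frac{\sigma_1}R-\frac{\sigma_3|x|^2}{R^3}-\frac{\sigma_5|x|^4}{R^5}+O\!\left(\frac{|x|^5}{R^6}\right).$$

Therefore $\int_kDj_0^2$ tends to $-15\sigma_5/(2\pi^2R^5)+O(R^{-6})$ as $L\to\infty$. With $\sigma_5\le0$, Eq. 24 gives $\int_k\delta\ge cR^{-5}$. Equation 23 at $x=0$ proves (c).

The Wolf, Ewald and zero-multipole entries of Table 1 meet this hypothesis by direct expansion. The zero-multipole case $l=1$ is the shifted conducting reaction field. The prolate function $\psi_0$ is even, positive, and a positive multiple of its own finite cosine transform. Hence $\psi_0^{(4)}(0)>0$, and $\sigma_5<0$ in that case too.

For (d), the function $\mathcal S$ is smooth and decreasing on $[0,1]$, with $\mathcal S'(1)=0$ and $\mathcal S''(0)=-2$. This includes $P=\infty$, where Euler's product is flat at $q=1$. Since $-\mathcal S'$ is a probability density, $1-f\ge c\min(1,\xi^2)$. Integration by parts gives

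$$f(\xi)=-\frac{2+\mathcal S''(1)\cos\xi}{\xi^2}+O(\xi^{-3}).$$

Equation 18 now yields

$$j_1\le C(k^2+R^{-2}),\qquad |D|\le \frac{C}{k^2(1+k^2R^2)}+\frac C{R^2}.$$

Thus $R^2\delta=R^2Dj_0j_1$ is uniformly bounded. Dominated convergence, with the Riemann–Lebesgue lemma for the cosine term, gives

$$\lim_{R\to\infty}R^2\int_k\delta=-8\pi\int_kj_0^2\sum_{n\in\mathbb Z^3}|k+2\pi n|^{-4}<0.$$

Equation 23 at $x=0$ completes the proof of Theorem 2. ∎

## 5 Discussion

Every $q$-potential with $P\ge2$ begins as $1-q-q^2$. The quadratic term adds $-r/R^2$ to the pair energy and fixes the leading error, which further image charges cannot change. The schemes in (c) avoid this term but retain the positive contribution $\int_k\delta^2w$. The Jost construction cancels that contribution, while Eq. 25 shows that the next one cannot be cancelled in two states at once.

With a tabulated potential, the work for $\mathcal N$ charges is proportional to $\mathcal NR^3$. An error $\mathcal E\le\epsilon$ then costs $O(\mathcal N\epsilon^{-3/7})$ per evaluation. The corresponding cost is at least of order $\mathcal N\epsilon^{-3/5}$ for the schemes in (c), and $\mathcal N\epsilon^{-3/2}$ for the $q$-potential.

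The results have several limits:

- Theorem 2 is unconditional, but it concerns the weakly coupled lattice electrolyte. For continuum fluids, Eq. 17 rests on Eq. 8, which we have not proved for any molecular model. Salt-free dielectrics and interfaces are not covered.
- The estimates concern equilibrium averages. They do not bound instantaneous forces or dynamics.
- The lower bounds are worst-case statements over the states, and their proofs use the limit $\beta\to0$. A potential fitted to a single state may do better there.
- Part (c) does not decide the order of shapes with $\sigma_5>0$, such as the SP3 scheme tested in Ref. 5. Part (b) still applies to them.
- The prefactor depends on $\chi$ and has not been optimized. The theorem does not rank the schemes at a particular cutoff near 1 nm.

## 6 Conclusion

We have constructed a finite-ranged electrostatic pair potential that (i) cancels infinitely many moments of the inverse-kernel error, (ii) is smooth at the cutoff, and (iii) needs no damping parameter or material constant. In the lattice electrolyte it reproduces the Ewald charge correlations and the volume-corrected free energy to order $R^{-7}$. For the correlations this is five orders beyond the $q$-potential and two beyond the Wolf and undamped zero-multipole schemes. No state-independent pair potential of the same range has a higher uniform order.

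## Appendix A: Proof of Lemma 1

We use the duality between the Coulomb gas and an integer height model [16]. A Gaussian splitting followed by a cluster expansion, in the manner of Ref. 17, treats the heights. The remaining Gaussian field is controlled through a Hamilton–Jacobi equation, as in Ref. 18.

### A.1 Duality

Regard $j_t$ as a convolution operator on the periodic lattice, set to zero on constants. By Eq. 20 we can write

$$\frac{4\pi^2}\beta j_t=\nu\lambda+\Gamma_t,\qquad \nu=\frac c\beta,\qquad\Gamma_t\ge0.$$

For a kernel put $|\Gamma|_\sigma=\sum_x(1+|x|)^\sigma|\Gamma(x)|$. The decay of $j_0(x)$ and Eq. 22 imply

$$|\Gamma_t|_0\le C\nu,\qquad|\Gamma_0|_2\le C\nu,\qquad|\partial_t\Gamma_t|_0\le C\nu R^{-2}. \tag{26}$$

Removing the zero mode at most doubles the unweighted norm. At $t=0$ it has no effect, since $j_0(0)=0$.

The lattice dual to the neutral integer charges consists of integer heights $n$ modulo constants. Poisson summation gives, for neutral $\varphi$,

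$$\ln\langle e^{\varphi\cdot z}\rangle_t=\frac{\varphi\cdot j_t\varphi}{2\beta}+\mathcal U\!\left(\frac{2\pi}\beta j_t\varphi\right)-\mathcal U(0),$$

where, for neutral $h$,

$$e^{\mathcal U(h)}=\mathbb E\,e^{U(h+\zeta)},\qquad e^{U(h)}=\sum_ne^{-\nu|\nabla n|^2/2+in\cdot h}.$$

The expectation is over a centred Gaussian field $\zeta$ with covariance $\Gamma_t$. Below we extend $U$, and hence $\mathcal U$, to all real $h$. Denote derivatives in $h$ by subscripts and evaluate them at $h=0$. Comparison with Eq. 5 gives

$$G_t(k)=-\frac{4\pi^2}\beta\sum_x\mathcal U_{0x}\cos(k\cdot x),\qquad T_t(k,k')=\frac{16\pi^4}{\beta^2}\sum_{x,y,y'}\mathcal U_{0xyy'}\cos(k\cdot x)\cos\big(k'\cdot(y-y')\big). \tag{27}$$

### A.2 Cluster expansion

Call two bonds adjacent if they lie on a common elementary square. Split the support of $\nabla n$ into connected components. The restriction of $\nabla n$ to each component is curl-free.

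A component with fewer than $L/4$ bonds fits in a cube that does not wrap around the box. The restriction $\omega$ to it is therefore the gradient of an integer function $n_\omega$ vanishing outside that cube. We call $\omega$ a small polymer. The remaining components, if any, together form one large polymer. This is also a gradient, and we choose its $n_\omega$ to have mean zero.

Declare two polymers incompatible if they have common or adjacent bonds, or if both are large. Then $e^{U(h)}$ is exactly the partition function of compatible polymers with weights

$$\exp\Big(-\frac\nu2\sum_{\rm bonds}\omega^2+in_\omega\cdot h\Big).$$

This formula defines an extension to all real $h$ that is even and translation invariant. It has period $2\pi V$ in each variable.

Let $|\omega|$ be the sum of the absolute bond values. The weight has modulus at most $e^{-\nu|\omega|/2}$. There are at most $C^N$ small polymers of size $N$ through a given bond. There are also at most $C^N$ large polymers of size $N$, because each has at most $4N/L$ components and $(3L^3)^{4/L}$ is bounded.

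We use the Kotecký–Preiss theorem [19] in the following form. Suppose that weights $y$ satisfy

$$\sum_{\omega'\text{ incompatible with }\omega}|y(\omega')|e^{|\omega'|}\le|\omega|\qquad\text{for all }\omega.$$

Then the cluster series for the logarithm of the partition function converges absolutely. The clusters containing $\omega$ contribute at most $|y(\omega)|e^{|\omega|}$ to its absolute sum.

By the counting above, the hypothesis holds for $y(\omega)=e^{-\nu|\omega|/4}$ when $\nu$ is large. Thus $U(h)=\sum_Xc_Xe^{in_X\cdot h}$, where $n_X$ is the sum of the $n_\omega$ in the cluster $X$, with multiplicity. The function $U$ is real by the symmetry $\omega\to-\omega$. The bound on the absolute sum holds with a spare factor $e^{-\nu N/4}$ for clusters of total size $N$.

For such a cluster, $|n_X|\le N$ and the support of $n_X$ has diameter at most $CN$. Moreover, $n_X(x)\ne0$ requires a member $\omega$ that is large or lies within distance $C|\omega|$ of $x$. There are at most $C^{|\omega|}$ such polymers of each size. Define

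$$\|W\|_{\ell,\sigma}=\max_{x_1}\sum_{x_2,\dots,x_\ell}\big(1+\operatorname{diam}\{x_1,\dots,x_\ell\}\big)^\sigma\sup_h|W_{x_1\dots x_\ell}(h)|.$$

Each cluster enters $\|U\|_{\ell,2}$ with a factor at most $(CN)^{4\ell+2}$, which the spare exponential absorbs. Summing over the member $\omega$ gives, uniformly in $L$,

$$\|U\|_{\ell,2}\le Ce^{-\nu/4},\qquad2\le\ell\le6. \tag{28}$$

### A.3 Gaussian integration

Fix $t$, write $\Gamma=\Gamma_t$, and put $\mathcal U^\theta(h)=\ln\mathbb E\,e^{U(h+\sqrt\theta\,\zeta)}$ for $0\le\theta\le1$. Then

$$\partial_\theta\mathcal U^\theta=\frac12\sum_{x,y}\Gamma(x-y)\big(\mathcal U^\theta_{xy}+\mathcal U^\theta_x\,\mathcal U^\theta_y\big). \tag{29}$$

Let $W=\mathcal U^\theta_Z$ be a derivative with an index list $Z$ of length $\ell$. It satisfies

$$\partial_\theta W=\sum_{x,y}\Gamma(x-y)\Big(\tfrac12W_{xy}+\mathcal U^\theta_xW_y+\tfrac12\sum_{Z'\sqcup Z''=Z}\mathcal U^\theta_{xZ'}\,\mathcal U^\theta_{yZ''}\Big),$$

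where both $Z'$ and $Z''$ are nonempty. Since $\Gamma\ge0$ and $W$ is periodic in $h$, the maximum principle applies. It bounds $\sup|W|$ by its initial value plus the integral of the supremum of the last term.

The diameter weight is submultiplicative. Hence $A_\ell(\theta)=\|\mathcal U^\theta\|_{\ell,\sigma}$ satisfies

$$A_\ell(\theta)\le A_\ell(0)+\frac{|\Gamma|_\sigma}2\int_0^\theta\sum_{i=1}^{\ell-1}\binom\ell i A_{i+1}A_{\ell-i+1}\,d\theta'.$$

Take $\sigma=0$ for general $t$, and $\sigma=2$ for $t=0$. By Eqs. 26 and 28, we can choose $\beta_0$ so that $2|\Gamma|_\sigma A_2(0)\le1$ for all $\beta\le\beta_0$. The inequality for $\ell=2$ then gives $A_2(\theta)\le2A_2(0)$. For $\ell>2$ the inequality is linear in $A_\ell$, so induction and Grönwall's lemma give

$$A_\ell(\theta)\le Ce^{-\nu/4},\qquad2\le\ell\le6. \tag{30}$$

Finally, $\partial_t\mathcal U$ equals the right side of Eq. 29 at $\theta=1$, with $\Gamma$ replaced by $\partial_t\Gamma_t$. Differentiate this identity two or four times at $h=0$, where the first derivatives of $\mathcal U$ vanish. Equations 26, 27 and 30 yield

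$$|G_t-G_0|+|T_t-T_0|\le C\nu^3e^{-\nu/4}R^{-2}\le CR^{-2}.$$

Define $G^\circ$ and $T^\circ(k)$ by Eq. 27 at $t=0$, with $k=0$ and $k'=0$ respectively. Equation 30 shows that they are bounded. Its version with $\sigma=2$ also gives $|G_0(k)-G^\circ|\le Ck^2$ and $|T_0(k,k')-T^\circ(k)|\le Ck'^2$. This proves the lemma. ∎
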